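\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\poly}{\operatorname{poly}}

\title{An Elementary Proof of Almost Polynomial Factor\\ Inapproximability for Parameterized $k$-Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Clique problem asks for $k$ pairwise adjacent vertices in a given graph. Building on Lin [STOC 2021], Karthik C.\,S.\ and Khot [CCC 2022] proved that it is W[1]-hard to approximate within a factor of $k^{1/H(k)}$, however slowly the computable function $H$ tends to infinity. Their proof uses list decoding of Hadamard codes. Chen, Feng, Laekhanukit, and Liu [SOSA 2025] found a simpler proof, which uses linear Sidon sets over finite fields.

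We prove the same theorem with no Sidon sets, finite fields, linear algebra, or randomness. A clique is encoded as a hyperplane whose slopes are its vertices, and each vertex of the new graph is a pair of integer points. The reduction and its analysis take about a page, and the only calculation in the soundness proof is a count of the axis-parallel lines in a grid.
\end{abstract}

\section{Introduction}

A \emph{clique} in a graph $G$ is a set of pairwise adjacent vertices, and $\omega(G)$ denotes the largest size of a clique. Computing $\omega(G)$ on $n$-vertex graphs is NP-hard \cite{Karp72}. The line of work begun in \cite{FGLSS96} showed that even approximating it within $n^{1-\varepsilon}$ is NP-hard \cite{H99,Z07}.

In the parameterized problem $k$-Clique, one wants to decide whether $\omega(G)\ge k$ in \emph{FPT time}, that is, in time $T(k)\cdot\poly(n)$ with $T$ computable. This problem is W[1]-complete \cite{DF95}, so one turns to approximation. Chalermsook et al.\ \cite{CCKLMNT20} excluded every ratio $o(k)$ in FPT time, but under Gap-ETH, a hypothesis that supplies a gap from the outset. Lin \cite{L21} was the first to create a gap for $k$-Clique from W[1]-hardness alone, and he excluded every constant ratio. Karthik C.\,S.\ and Khot \cite{KK22} raised the ratio to $k^{o(1)}$, which Lin, Ren, Sun, and Wang \cite{LRSW22} obtained independently under ETH.

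We know of two later proofs of the theorem of \cite{KK22}. The simpler one, and the work closest to ours, is by Chen, Feng, Laekhanukit, and Liu \cite{CFLL25}. It avoids linearity testing by labelling the input vertices with a linear Sidon set. The other is by Chen, Laekhanukit, and Zheng \cite{CLZ26}, who reach the stronger ratio $k^{1-\varepsilon}$ using Frobenius automorphisms and polynomial interpolation.

Each of these proofs encodes a solution and lets the edges of a new graph decode small parts of it. Each then needs an algebraic tool (list decoding, Sidon sets, or interpolation) to show that different edges decode parts of the \emph{same} solution. This suggests the following question.
\begin{center}
\emph{Can the gap be created so that the decoded values are consistent by definition?}
\end{center}
We show that it can, and obtain a short proof of the main theorem of \cite{KK22}.

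\begin{theorem}[Almost Polynomial Factor Inapproximability of $k$-Clique]\label{thm:main}
Let $H:\N\to\N$ be a computable function with $\lim_{k\to\infty}H(k)=\infty$. Consider the problem, parameterized by $k$, of telling apart the following two kinds of pairs $(G,k)$.
\begin{description}
\item[Completeness:] $\omega(G)\ge k$.
\item[Soundness:] $\omega(G)<k/k^{1/H(k)}$.
\end{description}
This problem is W[1]-hard under deterministic FPT reductions.
\end{theorem}

The statement in \cite{KK22} also assumes that $H$ is nondecreasing and at most $\log k$, and it allows randomized reductions, so it is contained in the one above. A deterministic reduction was first given in \cite{CFLL25}. The only outside result in our proof is the W[1]-hardness of exact $k$-Clique.

\subsection{Proof Overview}

We first recall the earlier frameworks, in order to say what we take from them and what we remove.

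\paragraph{The Hadamard Framework.}
The reductions of \cite{L21,KK22} start from $k$-Vector Sum and encode a solution $v_1,\dots,v_k$ by the table of all linear combinations $\sum_i\alpha_iv_i$. Two entries whose indices differ only in coordinate $i$ reveal $v_i$. A vertex of the new graph holds two entries of the table, and these form a query to the linearity test. Soundness is proved by showing that a large clique is correlated with a linear function. For a large gap, this takes Fourier analysis, list decoding of vector-valued functions, and a random linear map that protects against decoding errors \cite{KK22}.

\paragraph{The Sidon Set Framework.}
Chen et al.\ \cite{CFLL25} encode the vertices of a $k$-clique directly, and each new vertex holds one entry of the table. They replace the linearity test by a counting argument: a large clique contains a \emph{star}, made of a center and one leaf in each coordinate direction. The center and the $i$th leaf decode a vertex $v_i$, and the edge between the $i$th and $j$th leaves must certify that $v_i$ and $v_j$ are adjacent.

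However, this edge does not see the center. It sees only one combination $sv_i-tv_j$ of two unknowns, which a different pair of vertices might also explain. To exclude this, Chen et al.\ construct a \emph{linear Sidon set} in $\F_q^d$, in which such a combination determines the pair, and they identify the vertices of a multicolored instance with its elements.

\paragraph{Our Framework.}
We keep Lin's encoding, taken over the integers, and the star argument of Chen et al. Our observation is that \emph{if each vertex holds two entries, then two leaves together contain the center}. Let the center be a pair of entries $(P,Q)$. Its leaves have the form $(P_i,Q)$ and $(P,Q_j)$, where $P_i$ is displaced from $P$ in direction $i$, and $Q_j$ from $Q$ in direction $j$. The edge between
\[
(P_i,Q)\qquad\text{and}\qquad(P,Q_j)
\]
sees all four entries. It reads one number $x_i$ from $P,P_i$ and another number $y_j$ from $Q,Q_j$. It demands that they be equal if $i=j$, and adjacent in the input graph if $i\ne j$. By its definition $x_i$ does not depend on $j$, nor $y_j$ on $i$. Hence $x_1,\dots,x_k$ is a clique.

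Pairs of entries already serve as vertices in \cite{L21,KK22}, but we run no linearity test on them. Compared with \cite{CFLL25}, we never face an equation in two unknowns. The Sidon set, its construction, and the unique decoding step therefore disappear, as do the finite field and the coloring. The input vertices are simply numbered $1,\dots,n$. The price is a gap of $q^{2k}$ versus $2kq^{2k-1}$, where \cite{CFLL25} obtain $q^k$ versus $q^{k-1}$. This does not affect Theorem~\ref{thm:main}, because $q$ may be any computable function of $k$.

\subsection{Organization of Paper}
Section~\ref{sec:prelim} fixes conventions, Section~\ref{sec:main} contains the whole proof, and Section~\ref{sec:open} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Graphs are nonempty and simple, so an edge is a set of two distinct vertices. An \emph{FPT reduction} runs in FPT time, maps yes-instances to yes-instances and no-instances to no-instances, and outputs a parameter bounded by a computable function of the input parameter.

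\begin{theorem}[Downey and Fellows \cite{DF95}]\label{thm:DF}
Given a graph $G$ and an integer $k\ge2$, deciding whether $\omega(G)\ge k$ is W[1]-hard with parameter $k$.
\end{theorem}

\section{Almost Polynomial Factor FPT Inapproximability of \texorpdfstring{$k$}{k}-Clique}\label{sec:main}

We derive Theorem~\ref{thm:main} from the following reduction.

\begin{theorem}\label{thm:gap}
There is a deterministic algorithm that takes an $n$-vertex graph $G$ and integers $k,q\ge2$, and outputs a graph $G'$ with the following properties.
\begin{description}
\item[Completeness:] If $\omega(G)\ge k$, then $\omega(G')\ge q^{2k}$.
\item[Soundness:] If $\omega(G)<k$, then $\omega(G')\le 2k\,q^{2k-1}$.
\item[Size:] $G'$ has $(kq^{k+1}n)^2$ vertices, and the running time is polynomial in this number.
\end{description}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,k)$ be an instance of the problem in Theorem~\ref{thm:DF}. Find the least integer $q>4k^2$ with $H(q^{2k})\ge4k$. It exists and is computable from $k$, because $H$ is computable and tends to infinity. Output $(G',K)$, where $K:=q^{2k}$. This takes FPT time. If $\omega(G)\ge k$, then $\omega(G')\ge K$. Otherwise,
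\[
\omega(G')\le\frac{2k}{q}\cdot K<\frac{K}{\sqrt q}=\frac{K}{K^{1/(4k)}}\le\frac{K}{K^{1/H(K)}}.\qedhere
\]
\end{proof}

The next three subsections prove Theorem~\ref{thm:gap}.

\subsection{Notations and Definitions}

Let the vertex set of $G$ be $[n]$. A \emph{point} is a pair $(\alpha,a)$, with \emph{position} $\alpha\in[q]^k$ and \emph{height} $a\in[kqn]$. Two points \emph{clash} if they have the same position and different heights. Two points $P=(\alpha,a)$ and $P'=(\alpha',a')$ are \emph{$i$-aligned} if $\alpha$ and $\alpha'$ differ in coordinate $i$ and nowhere else. In that case we define the rational number
\[
\slope(P,P'):=\frac{a-a'}{\alpha_i-\alpha'_i}.
\]
All of these notions are symmetric in the two points.

\subsection{Construction}

The vertices of $G'$ are all ordered pairs $(P,Q)$ of points, including those with $P=Q$. Two distinct vertices $(P,Q)$ and $(P',Q')$ are adjacent unless they form a non-edge of one of two types.
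\begin{description}
\item[Type 1:] $P$ and $P'$ clash, or $Q$ and $Q'$ clash.
\item[Type 2:] For some $i,j\in[k]$, the points $P,P'$ are $i$-aligned, the points $Q,Q'$ are $j$-aligned, and the numbers $x=\slope(P,P')$ and $y=\slope(Q,Q')$ fail the following test:
\begin{equation}\label{eq:test}
x=y\ \text{ if } i=j,\qquad\qquad \{x,y\}\in E(G)\ \text{ if } i\ne j.
\end{equation}
\end{description}

\subsection{Analysis}

\paragraph{Parameters of the reduction.}
There are $kq^{k+1}n$ points, and hence $(kq^{k+1}n)^2$ vertices. Adjacency is decided by comparing coordinates, computing at most two slopes, and looking up at most one edge of $G$.

\paragraph{Completeness.}
Let $v_1,\dots,v_k\in[n]$ be the vertices of a $k$-clique of $G$, and consider the set of $q^k$ points
\[
S:=\bigl\{(\alpha,\ \alpha_1v_1+\dots+\alpha_kv_k):\alpha\in[q]^k\bigr\}.
\]
No two points of $S$ clash, and any two $i$-aligned points of $S$ have slope $v_i$. The numbers $x=v_i$ and $y=v_j$ pass \eqref{eq:test} for all $i,j$. So $S\times S$ is a clique of size $q^{2k}$ in $G'$.

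\paragraph{Soundness.}
Let $T$ be a clique of $G'$ with $|T|>2kq^{2k-1}$. We find a $k$-clique in $G$.

Place each vertex $((\alpha,a),(\beta,b))$ of $T$ in the cell $(\alpha,\beta)$ of the grid $[q]^{2k}$. Since $T$ has no Type~1 non-edge, distinct vertices occupy distinct cells. A \emph{line} is a set of $q$ cells obtained by fixing all coordinates but one. There are $2kq^{2k-1}$ lines, so at most that many vertices of $T$ are alone on some line. Hence some vertex $(P,Q)\in T$ shares each of its $2k$ lines with another vertex of $T$.

For $i\in[k]$, take such a vertex $(P_i,Q')$ on the line along which $\alpha_i$ varies. Then $P_i$ and $P$ are $i$-aligned. The points $Q'$ and $Q$ have the same position and do not clash, so $Q'=Q$. In the same way, for $j\in[k]$, the line along which $\beta_j$ varies gives a vertex $(P,Q_j)\in T$ such that $Q_j$ and $Q$ are $j$-aligned. Define
\[
x_i:=\slope(P_i,P)\qquad\text{and}\qquad y_j:=\slope(Q,Q_j).
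\]

For all $i,j\in[k]$, the vertices $(P_i,Q)$ and $(P,Q_j)$ are distinct members of $T$. They do not form a Type~2 non-edge, so $x_i$ and $y_j$ pass \eqref{eq:test}. The case $i=j$ gives $x_j=y_j$ for every $j$. The case $i\ne j$ then gives $\{x_i,x_j\}=\{x_i,y_j\}\in E(G)$. As $k\ge2$, the numbers $x_1,\dots,x_k$ are therefore distinct, pairwise adjacent vertices of $G$. This proves Theorem~\ref{thm:gap}.\qed

\begin{remark}\label{rem:codes}
The soundness proof never uses the formula for the slope, so it applies to other encodings. Suppose that tuples $v\in[n]^k$ are encoded by words with $M$ positions. Suppose also that, for each $i$, the positions are partitioned into at most $L$ classes, such that $v_i$ can be decoded from any two positions in one class. Take points to be position--symbol pairs, let the $i$th partition define $i$-alignment, and replace the slope by the output of the $i$th decoder. A line is now the product of a class and a single position, in either order. The same proof gives a gap of $M^2$ versus $2kLM$. A general passage from codes to gap $k$-Clique appears in \cite{LRSW23}, where the code must also be locally testable.
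\end{remark}

\section{Open Problems}\label{sec:open}

\paragraph{An Elementary Polynomial Gap.}
In the notation of Remark~\ref{rem:codes}, our encoding has $M=q^k$ and $L=q^{k-1}$. The Frobenius code of \cite[Remark 3.3]{CLZ26} has $L=\sqrt M$. Is there an encoding as elementary as ours, with arbitrarily large $M$ independent of $n$ and an alphabet of size $T(k,M)\cdot\poly(n)$, for which $L\le M^{1-\delta}$ with an absolute constant $\delta>0$? It would give an equally elementary proof of polynomial factor inapproximability.

\paragraph{Total FPT-Inapproximability.}
Is it W[1]-hard to distinguish $\omega(G)\ge k$ from $\omega(G)<g(k)$, for every unbounded computable function $g$ with $g(k)\le k$? A recent note \cite{Note26} excludes FPT algorithms for this problem under the stronger assumption that $k$-Clique has no $n^{o(k)}$ time algorithm. Under W[1]$\ne$FPT the question remains open.

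\end{document}
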